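\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prob}[1]{\mathbf{P}\left( #1 \right)}
\newcommand{\expect}[1]{\mathbf{E}\left[ #1 \right]}
\newcommand{\condexpect}[2]{\mathbf{E}\left[ \left. #1 \,\right| #2 \right]}
\newcommand{\indicate}[1]{\mathbf{1}\left\{ #1 \right\}}

\begin{document}

\title{A Short Construction of the Covariant Measure\\ of SLE on the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

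\maketitle

\begin{abstract}
Alberts and Sheffield proved that, for $4<\kappa<8$, the boundary points visited by chordal SLE$(\kappa)$ carry a unique normalized measure that is conformally covariant and has the Domain Markov property. We give a short proof of their theorem in full, using neither the Doob--Meyer decomposition nor the hypergeometric two-point martingale. The measure is an $L^2$ limit of explicit approximations. The two-point functions of these approximations converge because they are monotone, and they are bounded by means of an elementary supermartingale.
\end{abstract}

\section{Introduction}

\subsection{Statement of Main Result}

Fix $4<\kappa<8$, and let $\gamma$ be chordal SLE$(\kappa)$ from $0$ to $\infty$ in the upper half-plane $\H$. The points of $\Rplus=(0,\infty)$ that $\gamma$ visits form a set of Hausdorff dimension $d=2-8/\kappa$ \cite{AS08,SZ10}. In \cite{AS11}, Alberts and Sheffield put a $d$-dimensional volume measure on this set and characterized it by four axioms. Our aim is to prove their theorem with little more than It\^o's formula and dominated convergence.

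Two methods have been used to build this measure. The one in \cite{AS11}, parallel to the construction of the natural parametrization in \cite{LS11}, obtains the mass of an interval from the Doob--Meyer decomposition of a supermartingale. That supermartingale is shown to be of class $\mathcal D$ using a hypergeometric martingale of Schramm and Zhou \cite{SZ10}, and a further argument shows that it is continuous. The other method goes through Minkowski content. It was carried out by Lawler \cite{Law15}, after \cite{LR15}, and for SLE with force points by Zhan \cite{Zha21,Zha26}. It gives a Euclidean description of the measure, which we do not attempt, but it requires asymptotics for one- and two-point Green's functions. Related measures for SLE$_\kappa(\rho)$ have been obtained from Liouville quantum gravity by Cai and Li \cite{CL22}, following an idea of Benoist \cite{Ben18}.

To state the theorem, parametrize $\gamma$ so that its hull $K_t$ has half-plane capacity $2t/\kappa$. Let $h_t:\H\setminus K_t\to\H$ be the centered Loewner map, which sends the tip to $0$ and satisfies $h_t(z)\sim z$ at infinity.

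\begin{definition}
If $\nu$ is a measure on $\Rplus$, its \textbf{$d$-dimensional covariant transform} by $h_t$ is the measure $\nu_{d,h_t}$ on $h_t(\Rplus\setminus K_t)$ given by
\begin{align*}
\nu_{d,h_t}(h_t(A))=\int_A h_t'(x)^d\,\nu(dx),\qquad A\subset\Rplus\setminus K_t \text{ Borel}.
\end{align*}
\end{definition}

\begin{theorem}[Alberts--Sheffield]\label{main}
There is a Borel measure $\mu$ on $\Rplus$, given as a measurable function of $\gamma$, that satisfies the four conditions below. Any two such functions agree almost surely.
\begin{enumerate}
\item \textbf{Scaling:} for each $r>0$, the measures $\mu(r\,\cdot)$ and $r^d\mu(\cdot)$ are equal in law.
\item \textbf{Normalization:} $\expect{\mu((0,1])}=1/d$.
\item \textbf{Measurability:} the process $t\mapsto\mu(\cdot\cap K_t)$ is predictable.
\item \textbf{Domain Markov property:} conditionally on $\gamma[0,t]$, the measure $\mu_{d,h_t}$ is distributed as an independent copy of $\mu$ restricted to $h_t(\Rplus\setminus K_t)$.
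\end{enumerate}
With probability one,
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\mu$ is supported on $\gamma\cap\Rplus$,
\item $\mu$ and Lebesgue measure are mutually singular,
\item $\mu$ has no atoms,
\item the open intervals of $\Rplus$ with positive mass are exactly those that $\gamma$ hits.
\end{enumerate}
Finally, with $\theta=(12-\kappa)/(2\kappa)$, for every $t>0$ and every interval $I\subset\Rplus$,
\begin{align}\label{meanFormula}
\expect{\mu(I\cap K_t)}=\frac{1}{\Gamma(\theta)}\int_I\int_{x^2/2t}^\infty x^{d-1}u^{\theta-1}e^{-u}\,du\,dx.
\end{align}
\end{theorem}

The proof starts from objects introduced by Schramm and Zhou. Put $\beta=1-d$, and consider the local martingales $M_t(x)=(h_t'(x)/h_t(x))^\beta$ and the measures
\begin{align*}
\mu_\lambda(dx)=\lambda\,\mathbf 1\Bigl\{\sup_t M_t(x)\ge\lambda\Bigr\}\,dx.
\end{align*}
In \cite{AS11} the convergence $\mu_\lambda(I)\to\mu(I)$ in $L^1$ is deduced from Doob--Meyer theory once $\mu$ has been built. We prove convergence in $L^2$ directly and use it to define $\mu$. This takes two observations.

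The first is that $M(x)$ and $M(y)$ respond to the driving Brownian motion in the same direction, so their covariation is increasing. Raising the levels at which they are stopped can therefore only increase the expectation of their product. Hence the two-point function of the approximations has a limit as soon as it is bounded, and there is no need to compute the limit or to estimate an error.

The second observation supplies the bound. For $0<x<y$ the process
\begin{align}\label{Ndef}
N_t=\left(\frac{h_t'(x)\,h_t'(y)}{h_t(y)-h_t(x)}\right)^{\beta}\left(h_t(x)^{-\beta}+h_t(y)^{-\beta}\right)
\end{align}
dominates $M_t(x)M_t(y)$. By the product rule its drift has the sign of $h_t(x)^d-h_t(y)^d$, which is negative.

The same argument shows that the limit is unchanged if the level $\lambda$ is allowed to depend on the point. A conformal map acts on the approximations by just such a change of level, so the Domain Markov property becomes a change of variables.

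We are not aware of an earlier appearance of these two observations, but the other ingredients are known. Lemma \ref{geometry}(c), Lemma \ref{endsAtZero}, and the upper bound in Proposition \ref{twoPoint} (with a different constant) are results of \cite{SZ10}. That paper is also the source of the idea of stopping both martingales at a common time and dominating their product. Passing from a convergent two-point function to $L^2$ convergence is the usual second moment scheme, familiar from the work on Minkowski content. The arguments for Lemma \ref{meanM}, Proposition \ref{positive} and Section \ref{uniqueSection} are essentially those of \cite{AS11}. All of these statements are proved here. Beyond textbook stochastic calculus and Loewner theory, we quote only Propositions \ref{SLEfacts} and \ref{Bessel}.

Section \ref{prelimSection} fixes notation. Section \ref{martSection} contains the two observations, Section \ref{constructSection} defines $\mu$, and Section \ref{propSection} completes the proof of Theorem \ref{main}.

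\section{Notation and Preliminaries}\label{prelimSection}

Let $B$ be a standard Brownian motion and $(\F_t)$ its augmented filtration. We use \cite{RY99} as our reference for stochastic calculus. Set $a=2/\kappa$, so that $\beta=4a-1$ and $d=2-4a$ both lie in $(0,1)$.

\subsection{SLE and Bessel Processes}

Let $g_t(z)$ solve the Loewner equation $\partial_tg_t(z)=a/(g_t(z)+B_t)$, $g_0(z)=z$, up to its lifetime $T_z$. Then $K_t=\{z\in\overline\H:T_z\le t\}$ and $h_t=g_t+B_t$. For $x>0$ and $t<T_x$,
\begin{align}\label{flow}
dh_t(x)=\frac{a}{h_t(x)}\,dt+dB_t,\qquad \partial_t\log h_t'(x)=-\frac{a}{h_t(x)^2}.
\end{align}
On $\Rplus\setminus K_t$ we thus have $h_t>0$ and $0<h_t'\le1$. The following basic facts can be found in \cite[Sections 5--7]{RS05} and \cite[Chapters 4 and 6]{Law05}. We also write $\gamma$ for the set $\gamma[0,\infty)$.

\begin{proposition}\label{SLEfacts}
For $4<\kappa<8$ the following hold.
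\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Almost surely $\gamma$ is continuous and tends to infinity, $\H\setminus K_t$ is the unbounded component of $\H\setminus\gamma[0,t]$, and $\gamma[t,\infty)\subset\overline{\H\setminus K_t}$. The processes $\gamma$ and $B$ generate the same augmented filtration.
\item Almost surely, for all $x>0$, the time $T_x$ is finite and equals $\inf\{t:\gamma(t)\in[x,\infty)\}$, and $h_t(x)\to0$ as $t\uparrow T_x$.
\item For each fixed $x>0$, $\prob{x\in\gamma}=0$.
\end{enumerate}
\end{proposition}

In particular $\gamma$ is closed, and $\Rplus\setminus K_t=(r_t,\infty)$ with $r_t=\max(\gamma[0,t]\cap\R)$. We record three pathwise consequences.

\begin{lemma}\label{geometry}
Almost surely, for all $0<p<q$ and all $x>0$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\gamma$ meets $[p,q)$ if and only if $T_p<T_q$;
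\item $h_{T_p}$ maps $\Rplus\setminus K_{T_p}$ onto $\Rplus$;
\item $h_t'(x)\dist(x,\gamma)\le4h_t(x)$ for $t<T_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $T_p<T_q$ then $\gamma(T_p)\in[p,q)$. If $T_p=T_q$, the path $\gamma[0,T_p]$ joins $0$ to $[q,\infty)$ without touching $[p,q)$. It therefore separates a small half-disc about each point of $[p,q)$ from infinity, and by Proposition \ref{SLEfacts}(a) that point is not visited later.

(b) Given $u>0$, solve the Loewner equation backwards from the value $u-B_{T_p}$ at time $T_p$. Solutions cannot cross and $h_t(p)\to0$ as $t\uparrow T_p$, so this solution stays above $g_t(p)$. Hence it reaches time zero at some $x>p$, and this $x$ satisfies $T_x>T_p$ and $h_{T_p}(x)=u$.

(c) By reflection, $h_t$ extends to a univalent function that omits $0$ on the disc of radius $\dist(x,\gamma)$ about $x$. Now use the Koebe $1/4$ theorem.
\end{proof}

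The next classical fact \cite[p.~98]{Yor01} is needed only for formula \eqref{meanFormula}.

\begin{proposition}\label{Bessel}
Let $b<1/2$, let $W$ be a Brownian motion, and let $R$ solve $dR_t=(b/R_t)\,dt+dW_t$ from $R_0=x>0$ until the time $\zeta$ at which it hits zero. Then $x^2/(2\zeta)$ has the gamma distribution with shape parameter $1/2-b$ and unit scale.
\end{proposition}

\subsection{Random Measures on $\Rplus$}

The space of Borel measures on $\Rplus$ carries the $\sigma$-field generated by the evaluations $\nu\mapsto\nu(A)$. A \emph{test function} is a bounded Borel function on $\Rplus$ that vanishes outside a bounded set, and $\nu(f)$ means $\int f\,d\nu$. A locally finite measure on an open interval is determined by its values on compact subintervals with rational endpoints. To prove that two such random measures agree almost surely, it is therefore enough to treat one subinterval at a time.

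\section{The Local Martingale $M_t(x)$}\label{martSection}

\subsection{One Point}

For $x>0$ and $\lambda>0$ define
\begin{align*}
M_t(x)=\left(\frac{h_t'(x)}{h_t(x)}\right)^\beta \text{ for } t<T_x,\qquad M_t(x)=0\text{ for }t\ge T_x,
\end{align*}
\begin{align*}
S(x)=\sup_{t\ge0}M_t(x),\qquad Z_\lambda(x)=\lambda\,\indicate{S(x)\ge\lambda}.
\end{align*}
The supremum may be taken over rational times, so $S(x)$ is jointly measurable in $x$ and the sample point. We localize with the times $\sigma_n=\inf\{t:h_t(x)\le1/n\}$, $n>1/x$. They are smaller than $T_x$ and increase to it, and $M_t(x)\le n^\beta$ for $t\le\sigma_n$.

\begin{lemma}\label{endsAtZero}
Fix $x>0$. For $t<T_x$,
\begin{align}\label{MSDE}
dM_t(x)=-\frac{\beta M_t(x)}{h_t(x)}\,dB_t,
\end{align}
and almost surely $M_t(x)\to0$ as $t\uparrow T_x$.
\end{lemma}

\begin{proof}
Let $L_t=\int_0^th_s(x)^{-1}dB_s$. By \eqref{flow}, It\^o's formula and the identity $2a-\frac12=\frac\beta2$,
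\begin{align*}
\log h_t(x)=\log x+L_t+\left(a-\tfrac12\right)\langle L\rangle_t,\qquad M_t(x)=x^{-\beta}e^{-\beta L_t-\beta^2\langle L\rangle_t/2}.
\end{align*}
This gives \eqref{MSDE}. The process $L$ is a Brownian motion run with the clock $\langle L\rangle$. If this clock stayed bounded, $\log h_t(x)$ would have a finite limit at $T_x$, whereas it tends to $-\infty$. So $\langle L\rangle_t\to\infty$ and $L_t/\langle L\rangle_t\to0$ almost surely, and $M_t(x)\to0$.
\end{proof}

Thus for fixed $x$ the process $M(x)$ is almost surely continuous on $[0,\infty)$. Let
\begin{align*}
\tau_\lambda(x)=\inf\{t:M_t(x)\ge\lambda\}\wedge T_x.
\end{align*}
Stopped at $\tau_\lambda(x)$, the process $M(x)$ is bounded, and it is a martingale by \eqref{MSDE} and bounded convergence along $\sigma_n$. Almost surely
\begin{align}\label{terminal}
Z_\lambda(x)\le M_{\tau_\lambda(x)}(x),\quad\text{with equality if }\lambda\ge x^{-\beta}.
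\end{align}
Consequently $\expect{Z_\lambda(x)}\le x^{-\beta}$, again with equality if $\lambda\ge x^{-\beta}$.

\begin{lemma}\label{meanM}
For $x,t>0$,
\begin{align*}
\expect{M_t(x)}=\frac{x^{-\beta}}{\Gamma(\theta)}\int_0^{x^2/2t}u^{\theta-1}e^{-u}\,du.
\end{align*}
\end{lemma}

\begin{proof}
Weight $\mathbf P$ by the bounded martingale $x^\beta M_{t\wedge\sigma_n}(x)$. By \eqref{flow}, \eqref{MSDE} and Girsanov's theorem, up to time $\sigma_n$ the process $h_\cdot(x)$ then has the law of the process $R$ of Proposition \ref{Bessel}, with $b=a-\beta=1-3a$. Hence
\begin{align*}
\expect{M_t(x)\indicate{t<\sigma_n}}=x^{-\beta}\,\prob{R>1/n\text{ on }[0,t]}.
\end{align*}
Letting $n\to\infty$ gives $\expect{M_t(x)}=x^{-\beta}\prob{\zeta>t}$. It remains to note that $1/2-b=3a-1/2=\theta$.
\end{proof}

\subsection{Two Points}

For distinct $x,y>0$ put
\begin{align*}
\overline G(x,y)=\left(x^{-\beta}+y^{-\beta}\right)|x-y|^{-\beta}.
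\end{align*}
Because $\beta<1$, this function is integrable on $(0,r]^2$ for every $r>0$.

\begin{lemma}\label{supermart}
If $0<x<y$ and $\rho\le T_x$ is a stopping time, then
\begin{align*}
\expect{M_\rho(x)M_\rho(y)}\le\overline G(x,y).
\end{align*}
\end{lemma}

\begin{proof}
For $t<T_x$ write $X=h_t(x)$, $Y=h_t(y)$ and $\Delta=Y-X>0$. The process \eqref{Ndef} is
\begin{align*}
N_t=M_t(x)\,U_t+M_t(y)\,V_t,\qquad U_t=\left(\frac{h_t'(y)}{\Delta}\right)^\beta,\quad V_t=\left(\frac{h_t'(x)}{\Delta}\right)^\beta.
\end{align*}
The Brownian terms cancel in $\Delta$, leaving $\partial_t\log\Delta=-a/(XY)$. So $U$ and $V$ are differentiable in $t$, and \eqref{flow} gives
\begin{align*}
\partial_t\log U_t=a\beta\left(\frac1{XY}-\frac1{Y^2}\right)=\frac{a\beta\Delta}{XY^2},\qquad
\partial_t\log V_t=a\beta\left(\frac1{XY}-\frac1{X^2}\right)=-\frac{a\beta\Delta}{X^2Y}.
\end{align*}
Since $M(x)$ and $M(y)$ have no drift, the drift of $N$ is
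\begin{align*}
M_t(x)\,\partial_tU_t+M_t(y)\,\partial_tV_t=\left(\frac{h_t'(x)h_t'(y)}{\Delta}\right)^\beta\frac{a\beta\Delta}{X^2Y^2}\left(X^{d}-Y^{d}\right)\le0.
\end{align*}
Thus $N_{t\wedge\sigma_n}$ is a positive local supermartingale, and so $\expect{N_{\rho\wedge\sigma_n}}\le N_0=\overline G(x,y)$. From $\Delta\le Y$ we get $M_t(y)\le U_t$, and hence $M_t(x)M_t(y)\le N_t$. Therefore
\begin{align*}
\expect{M_\rho(x)M_\rho(y)\indicate{\rho\le\sigma_n}}\le\overline G(x,y).
\end{align*}
Let $n\to\infty$, and recall that $M_\rho(x)=0$ when $\rho=T_x$.
\end{proof}

\begin{proposition}\label{twoPoint}
For distinct $x,y>0$ and all $\lambda,\lambda'>0$,
\begin{align*}
\expect{Z_\lambda(x)Z_{\lambda'}(y)}\le\overline G(x,y).
\end{align*}
The left side converges to a limit $G(x,y)$ as $\lambda\wedge\lambda'\to\infty$.
\end{proposition}

\begin{proof}
Assume $x<y$, and write $\tau=\tau_\lambda(x)$, $\tau'=\tau_{\lambda'}(y)$ and $\rho=\tau\wedge\tau'$. The covariation of the bounded martingales $M_{t\wedge\tau}(x)$ and $M_{t\wedge\tau'}(y)$ is constant after time $\rho$, so it does not change if both are stopped at $\rho$. By \eqref{MSDE},
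\begin{align*}
\expect{M_\tau(x)M_{\tau'}(y)}&=\expect{M_\rho(x)M_\rho(y)}\\
&=(xy)^{-\beta}+\beta^2\,\expect{\int_0^\rho\frac{M_t(x)M_t(y)}{h_t(x)h_t(y)}\,dt}.
\end{align*}
The first line, with \eqref{terminal} and Lemma \ref{supermart}, gives the bound. In the second line the integrand is positive and $\rho$ is non-decreasing in each of $\lambda$ and $\lambda'$. So the displayed quantity is bounded and non-decreasing in each level, and it converges to its supremum. By \eqref{terminal} it equals $\expect{Z_\lambda(x)Z_{\lambda'}(y)}$ once both levels are large.
\end{proof}

\section{Construction of the Measure}\label{constructSection}

\subsection{Convergence of the Schramm--Zhou Measures}

For a Borel function $w:\Rplus\to(0,\infty)$ and a test function $f$, set
\begin{align*}
\mu_\lambda^w(f)=\int_0^\infty f(x)\,Z_{\lambda w(x)}(x)\,dx.
\end{align*}
The choice $w\equiv1$ gives the measure $\mu_\lambda$ of the introduction.

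\begin{proposition}\label{convergence}
As $\lambda\to\infty$, the variable $\mu_\lambda^w(f)$ converges in $L^2$ to a limit $\Lambda(f)$ that does not depend on $w$. The map $\Lambda$ is linear and preserves non-negativity, and
\begin{align}\label{moments}
\expect{\Lambda(f)}=\int f(x)\,x^{-\beta}dx,\qquad\expect{\Lambda(f)^2}\le\iint|f(x)f(y)|\,\overline G(x,y)\,dx\,dy.
\end{align}
\end{proposition}

\begin{proof}
Let $w$ and $w'$ be any two such functions. By Fubini's theorem, Proposition \ref{twoPoint} and dominated convergence,
\begin{align*}
\expect{\mu_\lambda^w(f)\,\mu_{\lambda'}^{w'}(f)}\longrightarrow c:=\iint f(x)f(y)\,G(x,y)\,dx\,dy
\end{align*}
as $\lambda\wedge\lambda'\to\infty$. The number $c$ is finite and does not involve $w$ or $w'$. Expanding the square,
\begin{align*}
\expect{\bigl(\mu_\lambda^w(f)-\mu_{\lambda'}^{w'}(f)\bigr)^2}\longrightarrow c-2c+c=0.
\end{align*}
The case $w=w'$ shows that the limit exists, and the general case shows that it is the same for all $w$. Linearity and positivity pass to the limit. So do the moments, by dominated convergence and the sentence following \eqref{terminal}.
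\end{proof}

\subsection{Definition of the Boundary Measure}

\begin{proposition}\label{definition}
There is a random measure $\mu$ without atoms such that, for every test function $f$, $\mu(f)=\Lambda(f)$ almost surely.
\end{proposition}

\begin{proof}
Let $F(x)=\Lambda(\mathbf 1_{(0,x]})$. For $0<p<q$, \eqref{moments} gives
\begin{align*}
\expect{(F(q)-F(p))^2}\le2p^{-\beta}\int_p^q\!\!\int_p^q|x-y|^{-\beta}dx\,dy=\frac{4p^{-\beta}}{d(1+d)}\,(q-p)^{1+d}.
\end{align*}
By Kolmogorov's criterion $F$ has a continuous version on $\Rplus$. This version is almost surely non-decreasing along the rationals, hence everywhere, and $F(0+)=0$ since $F\ge0$ and $\expect{F(x)}=x^d/d$. Define $\mu$ by $\mu((0,x])=F(x)$. It has no atoms, and its mean measure is $x^{-\beta}dx$.

By linearity $\mu(f)=\Lambda(f)$ almost surely for step functions. For every test function, both sides have $L^1(\mathbf P)$ norm at most $\int|f(x)|x^{-\beta}dx$. Step functions are dense in $L^1(x^{-\beta}dx)$, so the identity extends.
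\end{proof}

This is the measure of Theorem \ref{main}, and we have already obtained condition 2 and property (iii). It is determined by the variables $F(q)$, $q\in\Q$, so it agrees almost surely with a measurable function of $B$, or equivalently of $\gamma$. Applying that function to another standard Brownian motion gives what we call the measure \emph{built from} that Brownian motion. Propositions \ref{convergence} and \ref{definition} hold for it as well.

\section{Properties of the Measure}\label{propSection}

\subsection{Domain Markov Property of $\mu$}

Let $T$ be a finite stopping time. Then $\tilde B_s=B_{T+s}-B_T$ is a Brownian motion independent of $\F_T$. A tilde will mark the objects built from $\tilde B$.

\begin{theorem}\label{Markov}
Almost surely, $\mu_{d,h_T}$ is the restriction of $\tilde\mu$ to $h_T(\Rplus\setminus K_T)$. In particular $\mu$ satisfies condition 4.
\end{theorem}

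\begin{proof}
The flow satisfies $h_{T+s}=\tilde h_s\circ h_T$, so by the chain rule
\begin{align*}
M_{T+s}(x)=h_T'(x)^\beta\,\tilde M_s(h_T(x)),\qquad x>r_T,\ s\ge0.
\end{align*}
Fix $J=[p,q]\subset\Rplus$ with rational endpoints, and work on the event $E=\{p>r_T\}\in\F_T$. There $M_t(x)$ is continuous on $[0,T]\times J$, and hence bounded. Once $\lambda$ exceeds this random bound, we have for every $x\in J$
\begin{align*}
S(x)\ge\lambda\quad\Longleftrightarrow\quad\tilde S(h_T(x))\ge\lambda\,h_T'(x)^{-\beta}.
\end{align*}
For $x\in J$ and $y=h_T(x)$, put $w(y)=h_T'(x)^{-\beta}$ and $f(y)=h_T'(x)^{-d}$. Outside $h_T(J)$, put $w=1$ and $f=0$. Since $\beta+d=1$, the substitution $y=h_T(x)$ has $dx=f(y)w(y)\,dy$. Therefore, for all large $\lambda$,
\begin{align*}
\mu_\lambda(J)=\int f(y)\,\lambda w(y)\,\mathbf 1\bigl\{\tilde S(y)\ge\lambda w(y)\bigr\}\,dy=\tilde\mu_\lambda^w(f).
\end{align*}
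The left side tends to $\mu(J)$ in probability. Given $\F_T$, the functions $f$ and $w$ are deterministic and $\tilde B$ is still a Brownian motion. By Propositions \ref{convergence} and \ref{definition}, the right side tends to $\tilde\mu(f)$ in conditional probability, and hence in probability, on $E$. So almost surely on $E$,
\begin{align*}
\mu(J)=\int_{h_T(J)}h_T'\bigl(h_T^{-1}(y)\bigr)^{-d}\,\tilde\mu(dy).
\end{align*}
There are countably many $J$, so almost surely the two sides agree as measures on $(r_T,\infty)$. Integrating $(h_T')^d$ against both gives the theorem.
\end{proof}

\subsection{General Properties}

\begin{lemma}\label{scaling}
The measure $\mu$ satisfies condition 1.
\end{lemma}

\begin{proof}
Let a hat mark the objects built from the Brownian motion $\hat B_t=r^{-1}B_{r^2t}$. Then $\hat h_t(x)=r^{-1}h_{r^2t}(rx)$, so $\hat S(x)=r^\beta S(rx)$. A change of variables gives $\mu_\lambda(rJ)=r^d\hat\mu_{r^\beta\lambda}(J)$ for every bounded interval $J$. Letting $\lambda\to\infty$, we find that $\mu(r\,\cdot)=r^d\hat\mu(\cdot)$ almost surely.
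\end{proof}

\begin{lemma}\label{support}
The measure $\mu$ has properties (i) and (ii).
\end{lemma}

\begin{proof}
Let $J\subset\Rplus$ be a compact interval with rational endpoints. If $\gamma$ misses $J$, then $\dist(J,\gamma)>0$ and $S$ is bounded on $J$ by Lemma \ref{geometry}(c). On this event $\mu_\lambda(J)=0$ for large $\lambda$, so $\mu(J)=0$ almost surely. The intervals $J$ that $\gamma$ misses cover $\Rplus\setminus\gamma$, which proves (i). By Proposition \ref{SLEfacts}(c) and Fubini's theorem, $\gamma\cap\Rplus$ is almost surely Lebesgue null, and (ii) follows.
\end{proof}

\begin{lemma}\label{adapted}
For every bounded Borel set $A\subset\Rplus$, the process $\mu(A\cap K_t)$ is adapted and continuous. In particular $\mu$ satisfies condition 3.
\end{lemma}

\begin{proof}
The function $S$ on $(0,q]$ is determined by $B$ stopped at $T_q$. So $\mu_\lambda((0,q])$ and its limit $\mu((0,q])$ are $\F_{T_q}$-measurable. Since $\mu$ has no atoms,
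\begin{align*}
\mu((0,x]\cap K_t)=\sup_{q\in\Q\cap(0,x]}\mu((0,q])\,\indicate{T_q\le t}.
\end{align*}
The right side is $\F_t$-measurable for each $x$, and hence so is the measure $\mu(\cdot\cap K_t)$.

A jump of $\mu(A\cap K_t)$ at time $t$ is at most the mass of the interval $\{x>0:T_x=t\}$. By Lemma \ref{geometry}(a), the curve misses the interior of this interval. By (i) and (iii), almost surely all these intervals have mass zero. Finally, continuous adapted processes are predictable.
\end{proof}

\begin{proposition}\label{positive}
The measure $\mu$ has property (iv).
\end{proposition}

\begin{proof}
By (i), an interval that $\gamma$ misses has no mass. For the converse, consider first the event
\begin{align*}
E_0=\{\mu((0,\epsilon))>0\text{ for all }\epsilon>0\}.
\end{align*}
By scaling, $\prob{\mu((0,\epsilon))>0}$ does not depend on $\epsilon$, and by condition 2 it is positive. These events decrease to $E_0$, so $\prob{E_0}>0$. For each $t>0$ we have $r_t>0$ almost surely, because $T_x$ has the law of $x^2T_1$. Hence $E_0$ is determined by $\mu(\cdot\cap K_t)$ up to a null set, and it belongs to $\F_t$. Blumenthal's zero-one law gives $\prob{E_0}=1$.

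Now fix rationals $0<p<q$ and apply Theorem \ref{Markov} with $T=T_p$. Suppose that $\gamma$ meets $[p,q)$. By Lemma \ref{geometry}(a) and (b), we have $p\le r_T<q$, and $h_T$ maps $(r_T,q)$ onto $(0,h_T(q))$. Using $h_T'\le1$, and the previous paragraph for $\tilde\mu$, we get almost surely on this event
\begin{align*}
\mu([p,q))\ge\int_{(r_T,q)}h_T'(x)^d\,\mu(dx)=\tilde\mu\bigl((0,h_T(q))\bigr)>0.
\end{align*}
Every open interval that $\gamma$ hits contains a rational interval $[p,q)$ that $\gamma$ hits. So the conclusion holds for all open intervals at once.
\end{proof}

\subsection{Uniqueness and Expected Mass}\label{uniqueSection}

We now know that $\mu$ satisfies conditions 1--4. The two remaining claims follow from one identity.

\begin{lemma}\label{conditional}
Let $\nu$ be any measure-valued function of $\gamma$ that satisfies conditions 1--4. Its mean measure is $x^{-\beta}dx$, and for each bounded interval $I\subset\Rplus$ and each $t\ge0$,
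\begin{align}\label{decomp}
\condexpect{\nu(I)}{\F_t}=\nu(I\cap K_t)+\int_IM_t(x)\,dx.
\end{align}
\end{lemma}

\begin{proof}
Conditions 1 and 2 give $\expect{\nu((0,r])}=r^d/d$, which identifies the mean measure. By condition 4, the conditional mean of $\nu_{d,h_t}$ given $\F_t$ is $y^{-\beta}dy$ on $h_t(\Rplus\setminus K_t)$. Therefore
\begin{align*}
\condexpect{\nu(I\setminus K_t)}{\F_t}&=\int_{h_t(I\setminus K_t)}h_t'\bigl(h_t^{-1}(y)\bigr)^{-d}\,y^{-\beta}\,dy\\
&=\int_{I\setminus K_t}h_t'(x)^{1-d}\,h_t(x)^{-\beta}\,dx=\int_IM_t(x)\,dx.
\end{align*}
By condition 3, the remaining term $\nu(I\cap K_t)$ is $\F_t$-measurable.
\end{proof}

\begin{corollary}
Any such $\nu$ equals $\mu$ almost surely.
\end{corollary}

\begin{proof}
Fix a bounded interval $I$, and subtract \eqref{decomp} for $\nu$ from \eqref{decomp} for $\mu$. This shows that
\begin{align*}
D_t:=\mu(I\cap K_t)-\nu(I\cap K_t)=\condexpect{\mu(I)-\nu(I)}{\F_t}
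\end{align*}
is a martingale with $D_0=0$. As $I\cap K_t=\{x\in I:T_x\le t\}$, its paths are right-continuous and of finite variation. A right-continuous martingale in the Brownian filtration is continuous, and a continuous martingale of finite variation is constant \cite[Chapters V.3 and IV.1]{RY99}. So $D\equiv0$. Since $I\subset K_t$ for large $t$, we conclude that $\mu(I)=\nu(I)$ almost surely.
\end{proof}

\begin{corollary}
Formula \eqref{meanFormula} holds.
\end{corollary}

\begin{proof}
For bounded $I$, taking expectations in \eqref{decomp} gives
\begin{align*}
\expect{\mu(I\cap K_t)}=\int_I\left(x^{-\beta}-\expect{M_t(x)}\right)dx.
\end{align*}
By Lemma \ref{meanM} this is the right side of \eqref{meanFormula}. Unbounded intervals follow by monotone convergence.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
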